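\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{fact}[theorem]{\bf Fact}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\PSL{\mathrm{PSL}_2(\Z)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Local symmetries of the Maskit, Riley and Bers slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local symmetries of the Maskit slice, of the Riley slice and of the Bers slices of the once-punctured torus. A diffeomorphism of class $C^{1,\alpha}$, $\alpha>1/2$, which identifies two of these domains near a boundary point agrees along the boundary with one of the evident affine maps. In particular, their boundaries are nowhere exactly self-similar, and no piece of them is a piece of a Julia set or of a limit set. We also show that only the rational boundary points are cusp-shaped.
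\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020): 30F40, 32G15, 37F32}

\section{Introduction}

A deformation space of Kleinian groups of complex dimension one can be drawn, and the pictures show a plane domain whose fractal boundary seems to repeat itself at all scales \cite{MSW}. In Sullivan's dictionary, the counterpart of such a curve is the boundary of the Mandelbrot set. That set is asymptotically self-similar at many points \cite{Tan}, but the similarity is never exact. Ghioca, Krieger and Nguyen \cite{GKN} proved that it is not the Julia set of a polynomial, and Luo \cite{Luo} proved that its only local conformal symmetry is the identity. As far as we know, the same question for the one-dimensional deformation spaces has remained open: can two different pieces of their boundaries be conformal copies of each other?

What is known about these boundaries points to a great deal of homogeneity.
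\begin{itemize}
\item Minsky \cite{Minsky} proved that the Maskit slice and the Bers slices of the punctured torus are bounded by Jordan curves. Ohshika and Miyachi \cite{OM} did the same for the Riley slice. So topology distinguishes no two points of these curves.
\item Miyachi \cite{Miyachi} proved that every modular transformation of such a Bers slice extends quasiconformally to the ambient plane. He also proved that the rational boundary points of the Bers and Maskit slices are cusp-shaped.
\item McMullen \cite{McBook} predicted that a Bers boundary is asymptotically self-similar about the fixed points of pseudo-Anosov classes.
\end{itemize}

We show that there is nevertheless no exact repetition, even up to smooth changes of coordinates. By a \emph{slice} we mean one of the following plane domains. Each comes with some evident affine maps, which we call \emph{standard}.
\begin{enumerate}
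\item The \emph{Maskit slice} $\cM$ is the set of $\mu$ with $\im\mu>0$ such that $\zeta\mapsto\zeta+2$ and $\zeta\mapsto2\mu+1/\zeta$ generate a free Kleinian group uniformizing a once-punctured torus and a thrice-punctured sphere. This is the slice of \cite{KS1} scaled by $1/2$. Its standard maps are $\mu\mapsto\mu+k$ and $\mu\mapsto k-\bar\mu$, with $k\in\Z$.
\item The \emph{Riley slice} $\cR$ is the set of $\rho$ such that $\zeta\mapsto\zeta+1$ and $\zeta\mapsto\zeta/(\rho\zeta+1)$ generate a free Kleinian group uniformizing a four-punctured sphere \cite{KS2}. Its standard maps are $\rho\mapsto\pm\rho$ and $\rho\mapsto\pm\bar\rho$.
\item The \emph{Bers slice} $\cB_Y$ based at a once-punctured torus $Y$ is the image of the Bers embedding of Teichm\"uller space in the line $Q(Y)\simeq\C$ of integrable holomorphic quadratic differentials on $Y$ \cite{Bers}. The standard maps from $\cB_Y$ to $\cB_{Y'}$ are the real linear maps induced by the conformal and anticonformal isomorphisms $Y\to Y'$.
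\end{enumerate}
There is no standard map between slices of different kinds.

\begin{theorem}\label{main}
Let $\Sigma$ and $\Sigma'$ be slices, and let $U$ be a connected open set meeting $\partial\Sigma$. Let $\varphi:U\to\varphi(U)$ be a diffeomorphism of class $C^{1,\alpha}$, with $1/2<\alpha\le1$, such that
\[\varphi(U\cap\Sigma)=\varphi(U)\cap\Sigma'.\]
Then, on each component of $U\cap\partial\Sigma$, the map $\varphi$ coincides with a standard map from $\Sigma$ to $\Sigma'$.
\end{theorem}

Thus an arbitrarily small piece of a slice, around any boundary point, determines both the slice and the position of the piece, up to standard maps. We do not treat maps which send $\Sigma$ to the exterior of $\Sigma'$, and we do not know whether the exponent $1/2$ can be lowered.

As in Luo's proof, we zoom in at special boundary points and read the dynamics off the limiting picture. Here these are the \emph{rational} points, where a simple closed curve is pinched. The first difficulty is to recognize them from the shape of the slice alone. Put
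\[\cK_C:=\{\omega^{-2}\ ;\ \im\omega>C\},\]
which is the inside of a cardioid. Following \cite{Miyachi}, a point $\mu_0\in\partial\Sigma$ is \emph{cusp-shaped} if $\mu_0+\lambda\cK_C\subset\Sigma$ for some $\lambda\neq0$ and $C>0$. We prove the converse of Miyachi's theorem.

\begin{theorem}\label{cusp}
Every cusp-shaped boundary point of a slice is rational.
\end{theorem}

Near a cusp-shaped point, the complement of the slice is a channel whose width at distance $\delta$ is $O(\delta^{3/2})$. On the scale of this width, its walls converge to copies of $\partial\cM$. That the Maskit slice governs the neighborhood of a pinched group is a known principle: it comes from the geometric limits of Kerckhoff and Thurston \cite{KT}, and is developed by Bromberg \cite{Bromberg} and Ito \cite{Ito}. We use the \emph{position} of the limiting copy, which records the traces of the pinched group. A diffeomorphism of class $C^{1,\alpha}$ with $\alpha>1/2$ cannot alter this position, and we deduce that it preserves traces.

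Theorem~\ref{main} has the following consequence for holomorphic maps.

\begin{corollary}\label{holo}
Let $\Sigma,\Sigma'$ be slices and $U$ a connected open set meeting $\partial\Sigma$. A holomorphic map $\varphi:U\to\C$ with $\varphi(U\cap\Sigma)\subset\Sigma'$ and $\varphi(U\cap\partial\Sigma)\subset\partial\Sigma'$ is standard.

In particular, a modular transformation of $\cB_Y$ which does not fix the base point extends holomorphically across no point of $\partial\cB_Y$.
\end{corollary}

It also shows that the similarity predicted by McMullen is never exact. No hypothesis on the two sides of the curve is needed here.

\begin{corollary}\label{julia}
Let $\Sigma$ be a slice and $\alpha>1/2$.
\begin{enumerate}
\item No germ of $C^{1,\alpha}$ diffeomorphism which maps $\partial\Sigma$ into itself has an attracting fixed point on $\partial\Sigma$.
\item No $C^{1,\alpha}$ diffeomorphism between plane open sets maps a non-empty open piece of $\partial\Sigma$ onto an open piece of the Julia set of a rational map, or of the limit set of a non-elementary Kleinian group.
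\end{enumerate}
\end{corollary}

Section~\ref{s:slices} puts the three kinds of slices in a common framework and reduces Theorem~\ref{main} to a statement on traces, Theorem~\ref{traces}. Section~\ref{s:rational} describes a slice near a rational point. Section~\ref{s:irrational} proves Theorem~\ref{cusp}, and Section~\ref{s:rigid} proves Theorem~\ref{traces} and the corollaries.

\section{The three slices}\label{s:slices}

Let $\HH$ be the upper half-plane, $d$ its distance of curvature $-1$, and $\hat\Q=\Q\cup\{\infty\}$. For $\tau\in\HH$, let $T_\tau$ be the torus $\C/(\Z+\tau\Z)$ punctured at $0$. The simple closed curve of \emph{slope} $s=p/q\in\hat\Q$, in lowest terms, has direction $q\tau-p$. It is the core of an annulus of modulus $1/E_s(\tau)$ in $T_\tau$, where
\[E_s(\tau):=|q\tau-p|^2/\im\tau .\]
We have $E_{gs}(g\tau)=E_s(\tau)$ for $g\in\PSL$, and $E_s(\tau')\le e^{d(\tau,\tau')}E_s(\tau)$. The \emph{Ford discs} $\{E_s<1\}$ are pairwise disjoint, and the complement of their union is compact modulo $\PSL$.

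We will often use two elementary facts. In the first one, (1) comes from the Herglotz representation and (2) from Rouch\'e's theorem.

\begin{fact}\label{herglotz}\normalfont
Let $f$ be holomorphic on $\HH$.
\begin{enumerate}
\item If $f(\HH)\subset\HH$, then $a=\lim_{y\to\infty}\im f(iy)/y$ exists, $\im f(\tau)\ge a\im\tau$ on $\HH$, and $f(\tau)=O(|\tau|^2)$ for $\im\tau\ge1$.
\item If $|f(\tau)-\tau|\le C$ for $\im\tau\ge C$, then every $\omega$ with $\im\omega\ge3C$ equals $f(\tau)$ for some $\tau$ with $|\tau-\omega|\le C$.
\end{enumerate}
\end{fact}

If $z=\omega^{-2}$ with $\omega\in\HH$, then $\im\omega$ is comparable to $\dist(z,\R_+)/|z|^{3/2}$, with absolute constants. This gives the second fact.

\begin{fact}\label{cardioid}\normalfont
Let $\psi$ be a homeomorphism near $0$ with $\psi^{-1}(z)=\cL z+O(|z|^{3/2})$, where $\cL$ is a real linear isomorphism preserving $\R_+$. For every $C$ there is $C'$ such that the image of $\cK_C$ under $\psi$ contains $\cK_{C'}$. The constant $C'$ depends only on $C$, on bounds for $\cL^{\pm1}$ and for the error term, and on the size of the neighborhood. In particular, $C^{1,1/2}$ diffeomorphisms preserve cusp-shaped points.
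\end{fact}

A \emph{Markov map} \cite{Bowditch} is a function $s\mapsto t_s$ from $\hat\Q$ to $\C$ such that
\[t_a^2+t_b^2+t_c^2=t_at_bt_c\quad\text{and}\quad t_c+t_{c'}=t_at_b\]
whenever $(a,b,c)$ and $(a,b,c')$ are adjacent Farey triangles. All its values are polynomials in its values on one triangle. Markov maps are exactly the traces of the simple closed curves under the representations of $\pi_1(T_\tau)=\langle A,B\rangle$ in $\mathrm{SL}_2(\C)$ with $\tr[A,B]=-2$. The curve of slope $p/q$ is a word of length $|p|+|q|$, so
\begin{equation}\label{word}
\log^+|t_{p/q}|\le C(|p|+|q|),
\end{equation}
where $C$ depends only on a bound for $t_\infty,t_0,t_1$. A \emph{sign change} reverses the signs of two of $t_\infty,t_0,t_1$. It affects no $t_s^2$.

\begin{definition}
A \emph{trace family} $(t,\Psi,I)$ consists of Markov maps $t(\mu)$ depending holomorphically on $\mu\in\C$, an open arc $I\subset\partial\HH$ (possibly all of it), and a continuous map $\Psi:\HH\cup I\to\C$, holomorphic on $\HH$. We require that, for all $s\in I\cap\hat\Q$ and $\tau\in\HH$, there is $L\in\C$ with
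\begin{equation}\label{bers}
t_s(\Psi(\tau))=\pm2\cosh(L/2)\quad\text{and}\quad|L|^2\le2\pi E_s(\tau)\re L .
\end{equation}
We write $\Sigma=\Psi(\HH)$. A slope $s\in I\cap\hat\Q$ is \emph{regular} if $dt_s/d\mu\neq0$ at $\Psi(s)$.
\end{definition}

Condition \eqref{bers} implies $|L|\le2\pi E_s(\tau)$, so it passes to limits. It also gives, for $s\in I\cap\hat\Q$,
\begin{equation}\label{conseq}
|t_s\circ\Psi|\le2e^{\pi E_s},\qquad t_s(\Psi(s))=\pm2,\qquad t_s(\Sigma)\cap(-2,2)=\varnothing .
\end{equation}
We may \emph{re-mark} a trace family by $g\in\PSL$, that is, replace $t_s$, $\Psi$, $I$ by $t_{gs}$, $\Psi\circ g$, $g^{-1}I$. In our examples, \eqref{bers} is the following form of Bers' inequality \cite{Bers,McIter}.

\begin{lemma}\label{l:bers}
Let a Kleinian group $\Gamma$ act freely on an invariant component $\Omega$ of its domain of discontinuity, with $\Omega/\Gamma=T_\tau$. If the curve of slope $s$ gives an element $\gamma\in\Gamma$ of infinite order, then $\tr\gamma=\pm2\cosh(L/2)$ with $|L|^2\le2\pi E_s(\tau)\re L$.
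\end{lemma}

\begin{proof}
If $\gamma$ is parabolic, take $L=0$. Otherwise, a suitable lift to $\Omega$ of the annulus of modulus $1/E_s(\tau)$ has stabilizer $\langle\gamma\rangle$. So the annulus embeds in the torus $(\hat\C\setminus\mathrm{Fix}\,\gamma)/\langle\gamma\rangle=\C/(L\Z+2\pi i\Z)$. Here $L$ is the logarithm of the multiplier which represents the core, with $\re L>0$. The flat metric bounds the modulus by $2\pi\re L/|L|^2$.
\end{proof}

For each slice, $\Psi(\tau)$ will be the parameter at which the group uniformizes $T_\tau$. The Jordan curve theorems of \cite{Minsky,OM} and Carath\'eodory's theorem then extend $\Psi$ to $I$, and give:
\begin{itemize}
\item[(J)] $\Psi(I)=\partial\Sigma$, and each point of $I$ has a neighborhood in $\HH\cup I$ which $\Psi$ maps homeomorphically onto a neighborhood of its image in $\overline\Sigma$.
\end{itemize}
The rational points of $\partial\Sigma$ are those of $\Psi(I\cap\hat\Q)$.

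\subsection{The Maskit slice}
The traces of the Maskit groups are given by
\[t^{\cM}_\infty=2,\qquad t^{\cM}_j(\mu)=2i(\mu-j)\quad(j\in\Z).\]
The modulus of the torus defines a biholomorphism $M:\HH\to\cM$ with $M(\tau+1)=M(\tau)+1$, see \cite{KS1}. By Lemma~\ref{l:bers} and \cite{Minsky}, $(t^\cM,M,\R)$ is a trace family satisfying (J). Since $\cM\subset\HH$, the function $e^{2\pi iM}$ is a bounded function of $e^{2\pi i\tau}$, with a simple zero at the origin. So $M(\tau)-\tau$ is bounded for $\im\tau\ge1$.

The integers are regular, and $M(j)=j+i$ by \eqref{conseq}. If $\im\mu>0$ and $|\mu-j|>1$ for all $j\in\Z$, then the closed unit discs centered on $2\Z$ are disjoint from those centered on $2\mu+2\Z$. They bound a Ford domain, and $\mu\in\cM$. Therefore
\begin{equation}\label{top}
\partial\cM\subset\{0\le\im\mu\le1\}\quad\text{and}\quad\partial\cM\cap\{\im\mu=1\}=\Z+i .
\end{equation}

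\subsection{The Riley slice}
Write $\rho=-\mu^2$. Since $0\notin\overline\cR$, this is a local change of coordinate along $\partial\cR$, and from now on we use $\mu$ as the parameter. The Riley group has index four in the group generated by $\zeta+1$, $-\zeta$ and $-1/(\mu^2\zeta)$, which uniformizes a sphere with one puncture and three cone points of order two. The index two subgroup generated by
\[A(\zeta)=-\zeta,\qquad B(\zeta)=1-1/(\mu^2\zeta)\]
uniformizes the punctured torus which doubly covers this orbifold (see \cite{ASWY} for this point of view). Its traces satisfy
\[t_\infty=0,\qquad t_j^2=(-1)^j\mu^2\quad(j\in\Z).\]
The curve of slope $\infty$ is the only one whose image has finite order.

The modulus of the torus gives a holomorphic universal covering $\Psi$ from $\HH$ onto $\{\mu\ ;\ -\mu^2\in\cR\}$, whose deck group consists of translations, see \cite{KS2,KoS}. By \cite{OM}, $\cR\cup\{\infty\}$ is a Jordan domain. So $(t,\Psi,\R)$ is a trace family satisfying (J).

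\subsection{The Bers slices}
The holonomy of the projective structure defined by $\mu\in Q(Y)$ gives a Markov map $t(\mu)$, holomorphic in $\mu$. Let $\Psi:\HH\to\cB_Y$ be the Bers embedding, so that the group at $\Psi(\tau)$ is quasi-Fuchsian and uniformizes $T_\tau$ and $Y$. By Lemma~\ref{l:bers} and \cite{Minsky}, $(t,\Psi,\partial\HH)$ is a trace family satisfying (J).

\subsection{Theorem~\ref{main} in terms of traces}
Primes will always refer to the second slice.

\begin{theorem}\label{traces}\leavevmode
\begin{enumerate}
\item In a trace family, $t_s$ is non-constant for all $s\in I\cap\hat\Q$, and the regular slopes are dense in $I$.
\item Let $\varphi$ be as in Theorem~\ref{main} and preserve orientation. Let $r$ be a regular slope with $\mu_0=\Psi(r)\in U$. Then there are $g\in\PSL$ and a germ of biholomorphism $\varphi_0$ at $\mu_0$ such that $\varphi_0(\mu_0)=\varphi(\mu_0)$ and
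\[(t'_{gs}\circ\varphi_0)^2=t_s^2\qquad\text{for all }s\in\hat\Q .\]
Moreover $\varphi_0$ maps a non-empty open subset of $\Sigma$ into $\Sigma'$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{traces}]
After composing with an anticonformal standard map, we may assume that $\varphi$ preserves orientation. We claim that each germ $\varphi_0$ above is standard. The function $t_s$ is constant only for $s=\infty$ in the Maskit family, where $t_s^2=4$, and for $s=\infty$ in the Riley family, where $t_s=0$. So $\Sigma$ and $\Sigma'$ are of the same kind, and in these two cases $g(\tau)=\tau+k$.

For the Maskit slice, the slopes $0$ and $1$ give $(\varphi_0-k)^2=\mu^2$ and $(\varphi_0-k-1)^2=(\mu-1)^2$, so $\varphi_0(\mu)=\mu+k$. For the Riley slice, the slope $0$ gives $\varphi_0(\mu)^2=\pm\mu^2$.

For Bers slices, the squares $t_s^2$ determine a quasi-Fuchsian representation up to conjugacy. So, for $\mu$ in an open subset of $\Sigma$, the groups at $\mu$ and $\varphi_0(\mu)$ are conjugate by a M\"obius map which changes the marking by $g$. This map induces an isomorphism $Y\to Y'$ in the class $g$, and $\varphi_0$ is the linear map induced by that isomorphism. The claim follows.

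Hence the sets $\{\mu\in U\cap\partial\Sigma\ ;\ \varphi(\mu)=\gamma(\mu)\}$, where $\gamma$ runs over the holomorphic standard maps, cover a dense subset of $U\cap\partial\Sigma$. They are relatively closed, pairwise disjoint, and form a locally finite family. So each of them is a union of components, and together they cover $U\cap\partial\Sigma$.
\end{proof}

\section{A rational point is modelled on the Maskit slice}\label{s:rational}

In this section $(t,\Psi,I)$ is any trace family. We rely on the function
\[F(w,v):=2i\cot(\pi/w)\sin(\pi v/w),\qquad|w|>1 .\]
It is holomorphic in $(w^{-2},v)$, it equals $2iv+O(w^{-2})$ for bounded $v$, and $F(w,w-v)=F(w,v)$. If $x=2\cos(\pi/w)$ and $y=F(w,v)$, the two roots $X$ of $x^2+y^2+X^2=xyX$ are $F(w,v\pm1)$. Their difference is $4i\cos(\pi/w)\cos(\pi v/w)$. So a Markov map with $t_\infty=2\cos(\pi/w)$ and $t_0=F(w,m)$ satisfies
\begin{equation}\label{solve}
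t_n=F(w,m+\varepsilon n)\qquad\text{for all }n\in\Z,
\end{equation}
for some $\varepsilon=\pm1$. The sign change of $t_0$ and $t_1$ replaces $(m,\varepsilon)$ by $(-m,-\varepsilon)$.

\subsection{The length of the pinched curve}
The next estimate is in the spirit of Minsky's pivot theorem \cite{Minsky} and of \cite{Miyachi}. We need a bounded error, with a uniform constant.

\begin{lemma}\label{length}
For all $K,n_0\ge1$ there is $C$ with the following property. Assume that $I$ contains $\infty$ and the integers $n$ with $|n|\ge n_0$, and that $|t_0\circ\Psi|\le K$ on $\{\im\tau\ge1\}$. Then $t_\infty$ is non-constant, and there is a holomorphic map $w:\HH\to\HH$ with
\[t_\infty\circ\Psi=\pm2\cos(\pi/w)\quad\text{and}\quad|w(\tau)-\tau|\le C\ \text{ for }\im\tau\ge C .\]
\end{lemma}

\begin{proof}
We view the traces as functions of $\tau$. All constants depend only on $K$ and $n_0$. By \eqref{bers}, and after a sign change, $t_\infty\to2$ as $\im\tau\to\infty$. If $t_\infty\equiv2$, then $t_n=t_0\pm2in$, which contradicts the bound $|t_n|\le2e^\pi$ at $\tau=n+i$. So $t_\infty$ is an open map, and it omits $[-2,2]$ by \eqref{conseq}.

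We can thus write $t_\infty=2\cosh(L/2)$ with $L$ holomorphic on $\HH$, $\re L>0$, and $L$ small when $\im\tau$ is large. There $L$ is the number which appears in \eqref{bers}. So $w=2\pi i/L$ maps $\HH$ to $\HH$ and satisfies $\im w\ge\im\tau$ for large $\im\tau$. By Fact~\ref{herglotz}, this inequality holds on all of $\HH$.

Fix a large constant $H$. On $\{\im\tau\ge H\}$ we have $|w|\ge H$, so $t_0=F(w,m)$ with $m$ holomorphic and $|m|\le K$. The sign $\varepsilon$ in \eqref{solve} is constant on this half-plane, and we may assume $\varepsilon=1$. Let $\tau=x+iH$ with $|x|\ge n_0+1$, and $n=\lfloor x\rfloor$. Then $E_n(\tau)$ is bounded, so $t_n$ is bounded, that is,
\begin{equation}\label{sine}
|\sin(\pi(n+m)/w)|\le C_1/|w| .
\end{equation}
If $|w|\le W$, then $|\im(1/w)|\ge H/W^2$, and \eqref{sine} bounds $|n|$ in terms of $W$. So $|w|\to\infty$ as $|x|\to\infty$, at a uniform rate.

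By \eqref{sine} again, there are constants $X$ and $C_2$ such that, for $|x|\ge X$, a unique integer $j$ satisfies $|x-jw|\le C_2$. If $X$ is large enough, then $j\ne0$, and $j$ is constant on each of the two rays $\pm x\ge X$.

The function $w/\tau$ is therefore bounded on the line $\im\tau=H$ and has a limit at each end. It has polynomial growth above this line. By the theorems of Phragm\'en and Lindel\"of, it is bounded there, the two limits are the same number $1/j$, and $w/\tau\to1/j$ along the imaginary axis. Since $\im w\ge\im\tau$, we get $j=1$.

So $|w-\tau|\le C_2+H$ on the two rays. The Schwarz--Pick lemma, applied from the point $X+iH$, bounds $w$ on the remaining segment. Phragm\'en--Lindel\"of then bounds $w-\tau$ on $\{\im\tau\ge H\}$.
\end{proof}

Let $r\in I\cap\hat\Q$ and $\mu_0=\Psi(r)$. We \emph{normalize} the family at $r$ as follows. We re-mark it so that $r=\infty$, and change signs so that $t_\infty(\mu_0)=2$ and $t_1(\mu_0)-t_0(\mu_0)=2i$. Near $\mu_0$, there are holomorphic functions $z$ and $m$, with $z(\mu_0)=0$, such that
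\begin{equation}\label{normal}
t_\infty=2\cos(\pi/w),\qquad t_n=F(w,n+m)=F(w,w-n-m),\qquad z=w^{-2}.
\end{equation}
Put $m_0=m(\mu_0)$. Then $t_n(\mu_0)=2i(n+m_0)$, so $m_0$ determines the Markov map at $\mu_0$. Re-marking by a translation adds an integer to $m$. The germ $z$ does not depend on the normalization, and we write $z_r$ when the slope has to be specified. The slope $r$ is regular exactly when $z$ is a local coordinate.

Since $\Psi$ is continuous on the compact set $\{\im\tau\ge1\}\cup\{\infty\}$, Lemma~\ref{length} applies. In particular $t_r$ is non-constant. By analytic continuation, $z(\Psi(\tau))=w(\tau)^{-2}$ for all $\tau\in\HH$ of large modulus, so $w(\tau)\to\infty$ as $\tau\to\infty$ in $\HH$. If $r$ is regular, then Fact~\ref{herglotz} and \eqref{conseq} give, for some $C$,
\begin{equation}\label{shape}
\begin{gathered}
\{z\in\cK_C\}\subset\Sigma,\qquad\{z\in\R_+\}\cap\Sigma=\varnothing,\\
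\Psi(iy)-\mu_0=O(y^{-2})\quad\text{as }y\to\infty .
\end{gathered}
\end{equation}
So the points $\Psi(r)$ with $r$ regular are cusp-shaped.

\begin{lemma}\label{neighbors}
Normalize the family at any $r\in I\cap\hat\Q$, and let $C$ be given by Lemma~\ref{length}. As $n\to+\infty$, the function $w-n$ stays bounded on the segment $n+i(0,C]$. Moreover, all large integers $n$ are regular.
\end{lemma}

\begin{proof}
On this segment $E_n\le C$, so \eqref{sine} holds with some constant, and $|w|$ is large. As before, $n-jw$ is bounded for an integer $j$ which is constant along the segment. At the top of the segment $w-n$ is bounded, so $j=1$.

It follows that $\Psi(n)$ is close to $\mu_0$ but distinct from it. A branch of $w=z^{-1/2}$ is a local coordinate at $\Psi(n)$, with $w-n$ bounded. If $z$ vanishes to order $k$ at $\mu_0$, then $|dw/d\mu|$ is comparable to $|\mu-\mu_0|^{-1-k/2}$, so $dm/dw\to0$ as $\mu\to\mu_0$. Differentiating $t_n=F(w,w-n-m)$ gives $dt_n/dw=2i+o(1)$ at $\Psi(n)$.
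\end{proof}

Every slope in $I$ is thus a limit of regular slopes. This completes the proof of Theorem~\ref{traces}(1).

\subsection{Convergence to the Maskit slice}
We first isolate a way of recognizing subsets of $\cM$.

\begin{lemma}\label{inside}
Let $W\subset\C$ be a connected open set which meets $\cM$. If $t^\cM_s$ omits $(-2,2)$ on $W$ for every $s\in\Q$, then $W\subset\cM$.
\end{lemma}

\begin{proof}
The functions $t_s^\cM$ are non-constant, so they also omit $\pm2$ on $W$. Hence $W$ misses $M(\Q)$, which is dense in $\partial\cM$. Being open, $W$ misses $\partial\cM$.
\end{proof}

\begin{proposition}\label{limit}
Normalize the family at $r\in I\cap\hat\Q$. As $n\to+\infty$, the functions $M_n(\tau):=w(\tau+n)-n-m_0$ converge to $M$ locally uniformly on $\HH$.
\end{proposition}

\begin{proof}
The $M_n$ take values in a fixed half-plane, and $M_n(\tau)-\tau$ is uniformly bounded for $\im\tau\ge C$. So they form a normal family. Let $N$ be a limit. By \eqref{normal}, the Markov maps $s\mapsto t_{s+n}(\Psi(\tau+n))$ converge to $t^\cM(N(\tau))$. Hence $t_s^\cM\circ N$ satisfies \eqref{bers} for every $s\in\Q$. By Lemma~\ref{inside}, $N(\HH)\subset\cM$. We must show that $f:=M^{-1}\circ N$ is the identity.

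Both $N(\tau)-\tau$ and $M(\tau)-\tau$ are bounded on a half-plane. By Fact~\ref{herglotz}, $f(iy)=iy+O(1)$, and then $E_\infty\circ f\le E_\infty$.

Next, \eqref{bers} at the slope $0$ and the point $\tau=i/y$ gives, for large $y$,
\[2iN(i/y)=-2\cos(\pi/\omega)\quad\text{with }\im\omega\ge y .\]
The sign is forced by $\im N>0$. Lemma~\ref{length} for the Maskit family at the slope $0$, together with Fact~\ref{herglotz}(2), provides $\tau$ with $-1/\tau=\omega+O(1)$ and $2iM(\tau)=-2\cos(\pi/\omega)$. So $\im(-1/f(i/y))\ge y-O(1)$, and Fact~\ref{herglotz}(1) gives $E_0\circ f\le E_0$.

The closed horodiscs at $0$ and at $\infty$ which pass through $iy$ meet only at that point. So $f(iy)=iy$ for all $y>0$.
\end{proof}

When $r$ is regular, let $\pi_n(v)$ be the point near $\mu_0$ with coordinate
\[z=(n+m_0+v)^{-2}.\]
On any given disc of the $v$-plane, $\pi_n$ is defined and injective for large $n$. We have $\pi_n(M_n(\tau))=\Psi(\tau+n)$.

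\begin{lemma}\label{charts}
Normalize the family at a regular slope, and let $n\to+\infty$.
\begin{enumerate}
\item For all $s\in\hat\Q$, $t_{s+n}\circ\pi_n\to t_s^\cM$ locally uniformly on $\C$.
\item For each compact set $B\subset\cM$, we have $\pi_n(B)\subset\Sigma$ for large $n$.
\item We have $\Psi(n)=\pi_n(v_n)$ with $v_n\to i$. The derivative $\lambda_n$ of $z_n\circ\pi_n$ at $v_n$ tends to the derivative $\lambda\ne0$ of $z_0^\cM$ at $i$. There is $C$, independent of $n$, such that $\pi_n(v_n+\lambda_n^{-1}\cK_C)\subset\Sigma$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{normal}, and (2) from Proposition~\ref{limit} and Hurwitz's theorem.

For (3), fix a small $y>0$. By Lemma~\ref{neighbors}, $\Psi(n+i[0,y])$ is the image under $\pi_n$ of a uniformly bounded path. On this path $t_n\circ\pi_n$ is close to $\pm2$ by \eqref{bers}, so the path stays close to $\{i,-i\}$ by (1). One of its endpoints tends to $M(iy)$, which is close to $i$. So $v_n\to i$ and $t_n(\Psi(n))=-2$. By (1), $z_n\circ\pi_n\to z_0^\cM$ on a small disc $D$ about $i$, where all these functions are injective. In particular $\lambda_n\to\lambda$.

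Now re-mark the family so that $n$ becomes $\infty$ and $\infty$ becomes $0$. For large $n$, we have $|t_\infty\circ\Psi|\le3$ on the closed Ford disc of $n$, and $[n-1,n+1]\subset I$. So Lemma~\ref{length} applies with $K=3$ and $n_0=1$, and its constant $C$ does not depend on $n$. For each $\omega$ with $\im\omega\ge3C$, we get $\tau$ with $E_n(\tau)\le1/C$ and $t_n(\Psi(\tau))=-2\cos(\pi/\omega)$.

We may take $C$ as large as we like. The connected set $\Psi(\{E_n\le1/C\}\cup\{n\})$ contains $\Psi(n)$, and $t_n+2$ is small on it. By (1) it misses $\pi_n(\partial D)$, so it lies in $\pi_n(D)$. Hence $\Sigma$ contains all the points of $\pi_n(D)$ at which $z_n\in\cK_{3C}$. Fact~\ref{cardioid} finishes the proof.
\end{proof}

\section{An irrational point is not a cusp}\label{s:irrational}

We prove the following more precise form of Theorem~\ref{cusp}.

\begin{proposition}\label{tips}
Let $(t,\Psi,I)$ be a trace family satisfying \emph{(J)}, and let $\theta\in I$. If $\Psi(\theta)$ is cusp-shaped, then $\theta$ is a regular slope.
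\end{proposition}

We will zoom in at $\theta$ and obtain a trace family with a smooth boundary. The traces are controlled only inside $\Sigma$, and the next lemma carries the control across the thin complement. It is a simple case of a theorem of Domar \cite{Domar}.

\begin{lemma}\label{domar}
Let $h\ge0$ be continuous on $\{|u|\le R\}$ and subharmonic inside, with $h(u)\le K/|\im u|$. Then $h(u)\le cK/(R-|u|)$, where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $h\not\equiv0$. Let $a$ maximize $(R-|u|)h(u)$, and put $\delta=(R-|a|)/2$. On the disc $D(a,\delta)$ we have $h\le2h(a)$, so $h\le(2h(a)K/|\im u|)^{1/2}$. The mean of $|\im u|^{-1/2}$ over this disc is $O(\delta^{-1/2})$. The mean value inequality thus gives $\delta h(a)=O(K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tips}]
After an affine change of parameter, $\Psi(\theta)=0$ and $\cK_C\subset\Sigma$. By (J), and after increasing $C$, there is a hyperbolic half-plane $D$ with the following properties. Its closed ideal arc lies in $I$ and has $\theta$ in its interior, $\Psi$ is injective on $D$, and $\cK_C\subset\Psi(D)$. Let
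\[f(\omega):=(\Psi|_D)^{-1}(\omega^{-2}),\qquad\im\omega>C .\]
Then $f(iy)\to\theta$ as $y\to\infty$. As $\Psi$ does not vanish on $D$, there is a holomorphic function $G$ on $D$ with $\Psi=G^{-2}$ and $G\circ f=\mathrm{id}$. We have $\im G\ge-C$. Indeed, if $\im G(\tau)<-C$, then $\tau=f(-G(\tau))$ by injectivity, and so $G(\tau)=-G(\tau)$.

Suppose that $\theta$ is irrational. The path $f(iy)$ cannot eventually stay in one Ford disc. So there are $y_n\to\infty$ and $g_n\in\PSL$ such that the points $g_n^{-1}f(iy_n)$ lie in a compact subset of $\HH$. Put
\[f_n(\omega):=g_n^{-1}f(y_n\omega),\qquad G_n(\tau):=G(g_n\tau)/y_n .\]
The distance from $f(iy_n)$ to $\HH\setminus D$ tends to infinity. After extraction, the half-planes $g_n^{-1}(\HH\setminus D)$ shrink to a point $\eta\in\partial\HH$. In particular, each slope $s\ne\eta$ satisfies $g_ns\in I$ for large $n$. After a further extraction, $f_n$ and $G_n$ converge to holomorphic self-maps $f_\infty$ and $G_\infty$ of $\HH$ with $G_\infty\circ f_\infty=\mathrm{id}$. By the Schwarz--Pick lemma, they are inverse M\"obius maps.

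Fix a slope $s\ne\eta$ and $R>1$, and consider the entire functions
\[T_{n,s}(u):=t_{g_ns}(u/y_n^2).\]
We claim that, for some $K$ and all large $n$,
\begin{equation}\label{claim}
\log^+|T_{n,s}(u)|\le K/|\im u|\qquad\text{for }|u|\le R .
\end{equation}
Write a non-real $u$ as $\omega^{-2}$ with $\omega\in\HH$. Since $|\im u|\le2|u|^{3/2}\im\omega$, we have
\[\im\omega\ge\frac{|\im u|}{2R^{3/2}}\quad\text{and}\quad\frac{1+|\omega|^2}{\im\omega}\le\frac{4R^{3/2}}{|\im u|}.\]

Assume first that $|\im u|\ge4CR^{3/2}/y_n$, so that $\im\omega\ge2C/y_n$. Then
\[T_{n,s}(u)=t_{g_ns}(\Psi(g_nf_n(\omega))),\]
and \eqref{conseq} bounds this by $2\exp(\pi E_s(f_n(\omega)))$. The Schwarz--Pick lemma on the half-plane $\{\im\omega>C/y_n\}$ shows that $E_s(f_n(\omega))$ is at most a constant times $E_s(f_n(i))\,(1+|\omega|^2)/\im\omega$. This gives \eqref{claim}.

Assume now that $|\im u|<4CR^{3/2}/y_n$. The Schwarz--Pick lemma for $f$ gives $d(i,g_ni)\le\log y_n+O(1)$. So the entries of $g_n$, and with them the numerator and denominator of $g_ns$, are $O(y_n^{1/2})$. By \eqref{word}, $\log^+|T_{n,s}(u)|=O(y_n^{1/2})$, which again gives \eqref{claim}.

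By Lemma~\ref{domar}, the functions $T_{n,s}$ are locally uniformly bounded on $\C$. Apply this to the vertices of a Farey triangle which avoids $\eta$. After extraction, the Markov maps $s\mapsto T_{n,s}(u)$ converge to a holomorphic family $T(u)$, $u\in\C$. Let $\Psi_\infty:=G_\infty^{-2}$. Passing to the limit in \eqref{bers}, we see that $T_s\circ\Psi_\infty$ satisfies \eqref{bers} for all $s\ne\eta$.

Choose an interval $I_\infty\subset\R$ which avoids $\eta$ and the zero and pole of $G_\infty$. Then $(T,\Psi_\infty,I_\infty)$ is a trace family, so it has a regular slope $s$ by Lemma~\ref{neighbors}. By \eqref{shape}, $\Psi_\infty(s+iy)-\Psi_\infty(s)=O(y^2)$ as $y\to0$. But $\Psi_\infty$ is holomorphic at $s$ with non-zero derivative. This contradiction shows that $\theta$ is rational.

Finally, suppose that $t_\theta^2-4$ vanishes at $0$ to order $k\ge2$. The set $\{t_\theta\in(-2,2)\}$ then contains $k$ arcs issuing from $0$ in distinct directions. One of them enters $\cK_C\subset\Sigma$, which contradicts \eqref{conseq}. So $\theta$ is regular.
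\end{proof}

\section{A smooth symmetry preserves the traces}\label{s:rigid}

Let $\varphi$ be as in Theorem~\ref{main}, and assume that it preserves orientation.

\subsection{Rigidity at one cusp}
The model at a cusp is rigid in the following sense.

\begin{lemma}\label{affine}
Let $\ell(x+iy)=ax+by+i\delta y+c$, with $a,\delta>0$, $b\in\R$ and $c\in\C$. If $\ell(\cM)=\cM$, then $\ell$ is a translation by an integer.
\end{lemma}

\begin{proof}
By \eqref{top}, the imaginary parts of the points of $\partial\cM$ fill an interval $[y_0,1]$ with $y_0<1$. So $\delta=1$ and $c\in\R$. Then $\ell$ preserves $\Z+i$, which gives $a=1$ and $b+c\in\Z$. By \eqref{shape} and the formula for $t_j^\cM$, the only tangent direction of $\C\setminus\cM$ at a point of $\Z+i$ is the downward vertical. So $b=0$.
\end{proof}

\begin{proposition}\label{onecusp}
Let $r$ be a regular slope with $\Psi(r)\in U$. Then $\varphi(\Psi(r))=\Psi'(r')$ for a regular slope $r'$, and the two families can be normalized at $r$ and $r'$ so that
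\[m_0'=m_0\quad\text{and}\quad z'\circ\varphi=z+O(|z|^{1+\alpha}).\]
The maps $\varphi_n:=(\pi_n')^{-1}\circ\varphi\circ\pi_n$ are then bounded in $C^{1,\alpha}$ and tend to the identity in $C^1$, on every disc.
\end{proposition}

\begin{proof}
The point $\varphi(\Psi(r))$ is cusp-shaped by \eqref{shape} and Fact~\ref{cardioid}. Proposition~\ref{tips} therefore gives $r'$. Normalize both families. In the coordinates $z$ and $z'$,
\[\varphi(z)=\cL z+O(|z|^{1+\alpha}),\]
where $\cL$ is real linear and preserves orientation. By \eqref{shape}, $\cL(\R_+)=\R_+$. Write $\cL(1)=a^{-2}$ with $a>0$, and put $\Lambda=a^3\cL$, so that $\Lambda(1)=a$.

Let $V$ be bounded and $z=(n+V)^{-2}=n^{-2}-2Vn^{-3}+O(n^{-4})$. Since $\alpha>1/2$, we have $|z|^{1+\alpha}=o(n^{-3})$. Hence
\[\varphi(z)=(an)^{-2}-2n^{-3}\cL V+o(n^{-3}),\qquad\varphi(z)^{-1/2}=an+\Lambda V+o(1).\]
Put $n'=\lfloor an\rfloor$ and $\varphi_n=(\pi'_{n'})^{-1}\circ\varphi\circ\pi_n$. We obtain
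\begin{equation}\label{rescaled}
\varphi_n(v)=\Lambda(v+m_0)-m_0'+(an-n')+o(1)
\end{equation}
locally uniformly. By the chain rule, $D\varphi_n\to\Lambda$, and the $\varphi_n$ are bounded in $C^{1,\alpha}$ on every disc. Along a subsequence, they converge to a real affine map $\ell$ with linear part $\Lambda$.

We claim that $\ell(\cM)=\cM$. Let $B\subset\cM$ be a closed disc and $s\in\Q$. By Lemma~\ref{charts}(2), $\pi'_{n'}(\varphi_n(B))\subset\Sigma'$ for large $n$. So $t'_{s+n'}\circ\pi'_{n'}$ omits $(-2,2)$ on $\varphi_n(B)$. By Lemma~\ref{charts}(1) and Hurwitz's theorem, $t_s^\cM$ omits $(-2,2)$ on the interior of $\ell(B)$, hence on all of $\ell(\cM)$. This set contains points of arbitrarily large imaginary part, so $\ell(\cM)\subset\cM$ by Lemma~\ref{inside}. The same argument for $\varphi_n^{-1}$ gives the reverse inclusion.

By Lemma~\ref{affine}, $\Lambda$ is the identity. So $a=1$, $n'=n$, and $\cL$ is the identity. The same lemma and \eqref{rescaled} give $m_0-m_0'\in\Z$. Re-marking the second family by a translation, we get $m_0'=m_0$, and then $\varphi_n\to\mathrm{id}$ by \eqref{rescaled}.
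\end{proof}

Without reference to normalizations, the proposition says two things. The differential of $\varphi$ at $\Psi(r)$ pulls $dz'_{r'}$ back to $dz_r$. And the Markov maps at $\Psi(r)$ and $\Psi'(r')$ agree up to a sign change and an element of $\PSL$ sending $r$ to $r'$.

\subsection{Proof of (2) in Theorem~\ref{traces}}
We keep the normalizations of Proposition~\ref{onecusp}. By (J), $\Psi'$ has an inverse near $\Psi'(\infty)$ with values near $\infty$, and we always use this branch.

\begin{lemma}\label{same}
For all large integers $n$, we have $\varphi(\Psi(n))=\Psi'(n)$.
\end{lemma}

\begin{proof}
For large $n$, the slope $n$ is regular and $\Psi(n)\in U$. By Proposition~\ref{onecusp}, $\varphi(\Psi(n))=\Psi'(s_n)$ for a regular slope $s_n$. Let $v_n$, $\lambda_n$, $\lambda$ be as in Lemma~\ref{charts}(3), and put $v_n'=\varphi_n(v_n)$, so that $v_n'\to i$. Let $\lambda'_n$ be the derivative of $z'_{s_n}\circ\pi_n'$ at $v_n'$.

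By Proposition~\ref{onecusp} at the slope $n$, the differential $D\varphi_n(v_n)$ is the multiplication by $\lambda_n/\lambda_n'$. It tends to the identity, so $\lambda_n'\to\lambda$. The maps $\varphi_n^{\pm1}$ are bounded in $C^{1,\alpha}$ near $i$. By Lemma~\ref{charts}(3) and Fact~\ref{cardioid}, there is $C$, independent of $n$, such that
\[\iota_n(\omega):=\pi_n'\Big(v_n'+\frac1{\lambda_n'\omega^2}\Big)\in\Sigma'\qquad\text{for }\im\omega>C .\]
Let $f_n=(\Psi')^{-1}\circ\iota_n$. For fixed $n$ and $y\to\infty$, we have $z'_{s_n}(\iota_n(iy))\sim(iy)^{-2}$. Lemma~\ref{length} and Fact~\ref{herglotz}(2) at the regular slope $s_n$ show that $1/E_{s_n}(f_n(iy))\sim y$. Now $1/E_{s_n}$ is the imaginary part of a M\"obius automorphism of $\HH$. So Fact~\ref{herglotz}(1) gives
\[1/E_{s_n}(f_n(\omega))\ge\im\omega-C .\]
Hence $f_n(iy)$ lies in the Ford disc of $s_n$ whenever $y>C+1$.

Fix such a $y$, so large that $i-1/(\lambda y^2)=M(\tau_*)$ with $E_0(\tau_*)<1$. This is possible by Lemma~\ref{length} and Fact~\ref{herglotz}(2) for the Maskit family at the slope $0$. Proposition~\ref{limit} for the second family and Hurwitz's theorem give $f_n(iy)-n\to\tau_*$. So, for large $n$, the point $f_n(iy)$ also lies in the Ford disc of $n$. Ford discs are disjoint, and therefore $s_n=n$.
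\end{proof}

\begin{proof}[End of the proof]
Let $n$ be large. By Lemma~\ref{same} and Proposition~\ref{onecusp}, the Markov maps at $\Psi(n)$ and $\Psi'(n)$ agree up to signs and an element of $\PSL$ fixing $n$. Since $t_n(\Psi(n))=-2$, the values of the first one on the Farey neighbors of $n$ are, up to sign, the numbers $t_\infty(\Psi(n))+2ij$ with $j\in\Z$. So
\[t'_\infty(\Psi'(n))=\pm\big(t_\infty(\Psi(n))+2ij\big)\quad\text{for some }j\in\Z .\]
Both traces tend to $2$, so the sign is $+$ and $j=0$. Thus $z'(\Psi'(n))=z(\Psi(n))$.

Let $w$ be the square root of the inverse of this number which is close to $n$. By \eqref{normal} and Lemma~\ref{charts}(3),
\[F\big(w,w-n-m(\Psi(n))\big)=-2=F\big(w,w-n-m'(\Psi'(n))\big),\]
and in both cases the second argument is close to $i$. As $F(w,\cdot)$ is injective near $i$, we get $m(\Psi(n))=m'(\Psi'(n))$.

Let $\varphi_0:=(z')^{-1}\circ z$, a germ of biholomorphism sending $\mu_0$ to $\varphi(\mu_0)$. We have shown that $m'\circ\varphi_0=m$ at the points $\Psi(n)$, which accumulate at $\mu_0$. So $m'\circ\varphi_0\equiv m$. By \eqref{normal}, $t'_s\circ\varphi_0=t_s$ for $s=\infty,0,1$, hence for all $s$. By \eqref{shape}, $\varphi_0$ maps $\{z\in\cK_C\}\subset\Sigma$ into $\Sigma'$ for large $C$. Undoing the re-markings and sign changes gives the statement.
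\end{proof}

\subsection{Proof of the corollaries}
We use the following observation. A germ of homeomorphism which maps $\partial\Sigma$ into $\partial\Sigma'$ maps an arc of the first Jordan curve onto an arc of the second. By the Schoenflies theorem, it either respects or exchanges the two sides.

\begin{proof}[Proof of Corollary~\ref{holo}]
The map $\varphi$ is non-constant, so it is a local biholomorphism at some point of $\partial\Sigma$. It respects the sides there. By Theorem~\ref{main}, it agrees with a standard map $\gamma$ on an arc of $\partial\Sigma$. Both maps respect the sides, so $\gamma$ preserves orientation, and $\varphi=\gamma$ on $U$ by analytic continuation.

A modular transformation is a biholomorphism of $\cB_Y$. If it extends holomorphically across a boundary point, the extension satisfies our hypotheses, by properness. It is then linear, and fixes the base point $0$.
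\end{proof}

\begin{proof}[Proof of Corollary~\ref{julia}]
Let $\varphi$ be a germ as in (1), with fixed point $\mu_0$. Its second iterate respects the sides. By Theorem~\ref{main}, this iterate agrees on an arc of $\partial\Sigma$ around $\mu_0$ with a standard map of $\Sigma$, which is a Euclidean isometry fixing $\mu_0$. So $\mu_0$ attracts no other point of a small such arc. This proves (1).

Repelling periodic points are dense in a Julia set, and loxodromic fixed points are dense in the limit set of a non-elementary group. So every open piece of such a set contains the attracting fixed point of a holomorphic germ which preserves the set. A diffeomorphism as in (2) would conjugate this germ to one that is excluded by (1).
\end{proof}

\end{document}
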